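\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=2.4cm,bottom=2.2cm,left=2.6cm,right=2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\D}{\mathcal{D}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Kneser graphs on a large ground set are determined by their spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haemers and Ramezani found a cospectral mate of the Kneser graph $K(3k-1,k)$ for every $k\geq3$. We show that, for fixed $k$, only finitely many Kneser graphs have one: $K(n,k)$ is determined by its spectrum whenever $n$ is large enough compared with $k$.
\end{abstract}

\section{Introduction}
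Graphs are finite and simple throughout, and the spectrum of a graph is that of its adjacency matrix. A graph is \emph{determined by its spectrum} if every graph with the same spectrum is isomorphic to it; see \cite{DH} for a survey.

Let $n>2k$. The \emph{Kneser graph} $K(n,k)$ has as its vertices the $k$-subsets of $[n]=\{1,\ldots,n\}$, two of them being adjacent if they are disjoint. Its eigenvalues and their multiplicities are (see \cite[Chapter 6]{GM})
\[
\theta_j=(-1)^j\binom{n-k-j}{k-j},\qquad m_j=\binom nj-\binom n{j-1}\qquad(j=0,\ldots,k).
\]

Two families of Kneser graphs have long been known to be determined by their spectrum. The first comes from the work of Connor, Shrikhande, Hoffman and Chang on triangular graphs (see \cite{DH}), and the second is due to Huang and Liu \cite{HL}.

\begin{thm}
The graphs $K(n,2)$ with $n\neq8$ and the graphs $K(2k+1,k)$ are determined by their spectrum.
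\end{thm}

In the opposite direction, Haemers and Ramezani \cite{HR} proved the following in 2010.

\begin{thm}\label{HR}
If $k\geq3$, then $K(3k-1,k)$ is not determined by its spectrum.
\end{thm}

They also found infinitely many further exceptions, and left the general problem open. It was taken up again in \cite{CHJM} and \cite{ADHS}, where cospectral mates were constructed for other graphs in the Johnson scheme. As far as we know, there is no $k\geq3$ for which the answer was known for infinitely many $n$.

Our approach comes from the following result of Yang, Gebremichel, Rehman, Yang and Koolen. A regular graph is \emph{sesqui-regular} if all pairs of vertices at distance $2$ have the same number $c$ of common neighbors.

\begin{thm}[{cf.~\cite[Theorem 1.4]{YGRYK}}]\label{source}
A connected sesqui-regular graph with smallest eigenvalue in $[-3,-2)$, sufficiently large valency $\kappa$ and $9\leq c\leq\kappa-2$ is the block graph of a Steiner triple system.
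\end{thm}

Their proof has two steps. First, large cliques are treated as the fat vertices of a Hoffman graph, which yields integral vectors of norm $3$ representing the vertices. Second, the supports of these vectors are shown to form a design. We carry out these two steps in the complement of a graph cospectral with $K(n,k)$, and obtain our main result.

\begin{thm}\label{main}
For every $k\geq2$ there is an integer $n_0(k)$ such that $K(n,k)$ is determined by its spectrum for all $n\geq n_0(k)$.
\end{thm}

\begin{re}
By Theorem \ref{HR} we have $n_0(k)\geq3k$ for $k\geq3$. We do not compute $n_0(k)$, so individual cases such as $K(9,3)$ are not decided here. The Johnson graphs behave differently: $J(n,k)$ has a cospectral mate whenever $3\leq k\leq n-3$ \cite{DHKS}.

Large cliques and Hoffman graphs were used for spectral characterizations in \cite{BDK,KYY,YAK}. Those papers, like Theorem \ref{source}, deal with a fixed smallest eigenvalue. For $k\geq3$ the complement of $K(n,k)$ has unbounded smallest eigenvalue, and the first step gives us only an approximate representation. We make it exact by a stability argument in the spirit of Simonovits \cite{Sim}.
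\end{re}

From now on $k\geq2$ is fixed and $n$ tends to infinity through some infinite set. For each such $n$, let $\Gamma$ be a graph cospectral with $K(n,k)$, with vertex set $V$ and adjacency matrix $A$. All estimates are uniform in the vertices and indices involved. We write $\|\cdot\|$ for the Euclidean or Frobenius norm and $\|\cdot\|_\op$ for the operator norm. Put
\[
r_j=\binom{n-j}{k-j},\qquad v=r_0,\qquad r=r_1.
\]
Then $r_j=\Theta(n^{k-j})$, $\theta_j=(-1)^j(1+o(1))r_j$, $m_j/v=\Theta(1/r_j)$ and $kv=nr$. For $x\in V$, let $L(x)$ be the set of vertices not adjacent to $x$, including $x$ itself.

A \emph{representation} of $\Gamma$ assigns a $k$-subset $\hat x$ of $[n]$ to each $x\in V$. Let $N$ be its $V\times[n]$ incidence matrix. For $a\in[n]$ and $Y\subseteq[n]$, put $C_a=\{x\mid a\in\hat x\}$ and $d(Y)=|\{x\mid Y\subseteq\hat x\}|$. A pair $(x,y)$ is \emph{wrong} if $x\sim y$ and $\hat x\cap\hat y\neq\emptyset$, or if $x\not\sim y$ and $\hat x\cap\hat y=\emptyset$. Summing over ordered pairs, define
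\[
\alpha=\sum_{x\sim y}|\hat x\cap\hat y|,\qquad
\beta=|\{(x,y)\mid x\not\sim y,\ \hat x\cap\hat y=\emptyset\}|,\qquad
\delta_j=\sum_{|Y|=j}(d(Y)-r_j)^2 .
\]
The \emph{defect} of the representation is $\D=\alpha+\beta+\delta_1+\cdots+\delta_k$. If $\D=0$, then $x\mapsto\hat x$ is an isomorphism from $\Gamma$ onto $K(n,k)$. By $f=o(\D)$ we mean that $|f|\leq\varepsilon_n\D$ for some $\varepsilon_n\to0$.

Theorem \ref{main} will be deduced from three results.

\begin{thm}\label{approx}
The graph $\Gamma$ has a representation with the following properties:
\begin{enumerate}
\item $|C_a|=(1+o(1))r$ for all $a$, and $\delta_2=o(r^2)$;
\item apart from $o(r)$ exceptions, each vertex lies in $o(r)$ wrong pairs;
\item $|L(x)\cap C_a|\geq|L(x)\cap C_b|-o(r)$ whenever $x\in V$, $a\in\hat x$ and $b\notin\hat x$;
\item $\|J-A-NN^T\|_\op=o(r)$.
\end{enumerate}
\end{thm}

We call such a representation \emph{good}.

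\begin{thm}\label{first}
A good representation satisfies $\alpha+\delta_1+\delta_2=o(\D)$.
\end{thm}

\begin{thm}\label{higher}
A good representation satisfies $\delta_j=o(\D)$ for $j=1,\ldots,k$.
\end{thm}

Sections \ref{s2} and \ref{s3} contain the proofs of Theorems \ref{approx} and \ref{first}. In Section \ref{s4} we recall what we need about the Johnson scheme, prove Theorem \ref{higher}, and derive Theorem \ref{main}.

\section{Proof of Theorem \ref{approx}}\label{s2}
Being cospectral with a regular graph, $\Gamma$ is regular of valency $\theta_0$. Let $P_j$ be the orthogonal projection onto its $\theta_j$-eigenspace, so that $P_0=J/v$. The rows of the $(0,1)$-matrix $G=J-A$ are the characteristic vectors of the sets $L(x)$. We have $G=\sum_jg_jP_j$, where $g_0=v-\theta_0$ and $g_j=-\theta_j$ for $j\geq1$. Thus
\begin{equation}\label{g}
g_0=(k+o(1))r,\qquad g_1=(1+o(1))r,\qquad g_j=O(r/n)\quad(j\geq2).
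\end{equation}
Let $R=\sum_{j\geq2}g_jP_j$ and $\rho(x)=\frac1r\sum_yR(x,y)^2$. Then
\begin{equation}\label{budget}
r\sum_x\rho(x)=\|R\|^2=\sum_{j\geq2}m_j\theta_j^2=(1+o(1))\binom n2r_2^2=\Theta(r^2).
\end{equation}
Write $\lambda(x,y)=|L(x)\cap L(y)|$ for the entries of $G^2$. The spectral decomposition gives
\begin{equation}\label{square}
G^2=g_1G+cJ+R^2-g_1R,\qquad\text{where } c=g_0(g_0-g_1)/v=O(r/n).
\end{equation}
Since $\|R-g_1I\|_\op\leq2r$, every vertex $x$ satisfies
\begin{equation}\label{row}
\sum_y\bigl(\lambda(x,y)-g_1G(x,y)-c\bigr)^2\leq4r^3\rho(x).
\end{equation}

Call $T\subseteq V$ \emph{admissible} if $|T|=(1-o(1))v$ and, uniformly for $x\in T$,
\[
\rho(x)=o(1)\qquad\text{and}\qquad\sum_{y\in L(x)}\rho(y)=o(r).
\]
Call $Q\subseteq V$ \emph{fat} if $|Q|=(1+o(1))r$ and $Q$ spans $o(r^2)$ edges of $\Gamma$. For a family of fat sets these estimates are understood to be uniform. Fat sets are almost cliques in the complement of $\Gamma$, and they will take the role of fat vertices.

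\begin{lem}\label{local}
If $T$ is admissible and $x\in T$, then $L(x)$ contains $k$ pairwise disjoint fat sets.
\end{lem}
\begin{proof}
Put $L=L(x)$. By \eqref{row}, all but $o(r)$ vertices $y\in L$ have $\lambda(x,y)=(1+o(1))r$. Call a triple in $L$ \emph{open} if it spans exactly one edge of $\Gamma$. By \eqref{row} and the Cauchy--Schwarz inequality, the number of open triples is at most
\[
\sum_{y,z\in L,\ y\sim z}\lambda(y,z)\leq cg_0^2+g_0\Bigl(4r^3\sum_{y\in L}\rho(y)\Bigr)^{1/2}=o(r^3).
\]
So all but $o(r)$ vertices $y\in L$ have $\lambda(x,y)=(1+o(1))r$ and lie in $o(r^2)$ open triples. We call these vertices typical.

Let $y$ be typical and put $Q(y)=L(y)\cap L$. An edge inside $Q(y)$ forms an open triple with $y$, and so does a non-adjacent pair with one end in $Q(y)$ and the other in $L\setminus Q(y)$. Hence $Q(y)$ is fat, and all but $o(r)$ vertices $z\in L\setminus Q(y)$ satisfy $|L(z)\cap Q(y)|=o(r)$. As $|L|=(k+o(1))r$, we can choose typical vertices $y_1,\ldots,y_k$ one after another so that the sets $Q(y_i)$ meet pairwise in $o(r)$ vertices. Deleting the overlaps gives the lemma.
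\end{proof}

\begin{lem}\label{meet}
Two fat sets meet either in $o(r)$ or in $(1+o(1))r$ vertices.
\end{lem}
\begin{proof}
Let $|Q\cap Q'|=sr$, and let $f$ be the sum of the characteristic vectors of $Q$ and $Q'$. Counting only the pairs that lie inside $Q$ or inside $Q'$, we find
\[
f^TGf\geq\bigl(2(1+s)^2-4s^2-o(1)\bigr)r^2.
\]
On the other hand, $f^TGf\leq g_1\|f\|^2+g_0(\one^Tf)^2/v=(2+2s+o(1))r^2$. Therefore $s(1-s)\leq o(1)$.
\end{proof}

The next lemma shows that the pairs of vertices sharing two fat sets account for almost all of \eqref{budget}.

\begin{lem}\label{global}
Let $T$ be admissible. There are fat sets $Q_1,\ldots,Q_{n'}$, meeting pairwise in $o(r)$ vertices, and $k$-sets $\hat x\subseteq[n']$ for $x\in T$, such that $|L(x)\cap Q_a|=(1+o(1))r$ for all $a\in\hat x$. Moreover:
\begin{enumerate}
\item for each $x\in V$, at most $k$ indices $a$ satisfy $|L(x)\cap Q_a|\geq\frac{k+1}{k+2}r$;
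\item $\sum_{x\notin T}\rho(x)=o(r)$;
\item $\sum_{a<b}(d_{ab}-r_2)^2=o(r^2)$, where $d_{ab}=|\{x\in T\mid a,b\in\hat x\}|$.
\end{enumerate}
\end{lem}
\begin{proof}
Among the fat sets given by Lemma \ref{local}, take a maximal family $Q_1,\ldots,Q_{n'}$ whose pairwise intersections have fewer than $r/2$ vertices. By Lemma \ref{meet} these intersections have size $o(r)$, and each of the $k$ disjoint fat sets in $L(x)$ differs from some $Q_a$ in $o(r)$ vertices. The $k$ indices obtained in this way are distinct, and they form $\hat x$.

Part (i) holds because $|L(x)|=(k+o(1))r$ and $(k+1)^2/(k+2)>k$. As $Q_a$ is fat, all but $o(r)$ of its vertices satisfy the inequality in (i). So $n'(1-o(1))r\leq kv=nr$, that is, $n'\leq(1+o(1))n$.

Let $x,y\in T$ and $t=|\hat x\cap\hat y|\geq2$. Then $\lambda(x,y)\geq(t-o(1))r$. The $(x,y)$-entry of $R^2$ has absolute value at most $r\sqrt{\rho(x)\rho(y)}=o(r)$, so \eqref{square} gives $R(x,y)\leq1-t+o(1)$. Since $(t-1)^2\geq\binom t2$, we obtain
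\begin{equation}\label{used}
\sum_{x,y\in T}R(x,y)^2\geq(1-o(1))\sum_{a<b}d_{ab}^2 .
\end{equation}
Also $\sum_{a<b}d_{ab}=|T|\binom k2=(1+o(1))\binom n2r_2$. By the Cauchy--Schwarz inequality and the bound on $n'$,
\[
\sum_{a<b}d_{ab}^2\geq(1-o(1))\binom n2r_2^2 .
\]
In view of \eqref{budget}, both sides of \eqref{used} are therefore $(1+o(1))\|R\|^2$. This proves (ii), and (iii) follows on expanding the square.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{approx}}]
Let $T_0$ consist of the vertices $x$ with $\rho(x)\leq n^{-1/2}$ and $\sum_{y\in L(x)}\rho(y)\leq n^{-1/2}r$. Since $\sum_x\rho(x)=O(v/n)$, Markov's inequality shows that $T_0$ is admissible. By Lemma \ref{global}, $\sum_{x\notin T_0}\rho(x)\leq\eta r$ for some positive $\eta=o(1)$. It follows that $\sum_{y\in L(x)}\rho(y)=o(r)$ for \emph{every} vertex $x$. Hence
\[
T=\{x\mid\rho(x)\leq\max(n^{-1/2},\eta^{1/2})\}
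\]
is admissible, and $|V\setminus T|\leq\eta^{1/2}r=o(r)$.

Apply Lemma \ref{global} again, now to $T$. For $x\notin T$, let $\hat x$ consist of $k$ indices $a$ for which $|L(x)\cap Q_a|$ is largest. By Lemma \ref{global} (i), the sets $\hat x$ with $x\in T$ have this property too. Define $C_a$, $N$ and $\delta_2$ as before, for the moment with $[n']$ as the ground set.

We claim that $C_a$ and $Q_a$ differ in $o(r)$ vertices. All but $o(r)$ vertices of $Q_a$ lie in $T$ and satisfy the inequality of Lemma \ref{global} (i), and these vertices belong to $C_a$. Conversely,
\[
\sum_x|L(x)\cap Q_a|^2\leq g_1^2|Q_a|+g_0^2|Q_a|^2/v=(1+o(1))r^3 .
\]
Each $x\in C_a\cap T$ contributes $(1+o(1))r^2$ to this sum, so $|C_a|\leq(1+o(1))r$. The claim follows, and with it property (iii) and the first half of (i). The vertices outside $T$ add a total of $o(r)$ to the numbers $d_{ab}$, so Lemma \ref{global} (iii) gives $\delta_2=o(r^2)$.

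For $x\in T$, the $k$ sets $C_a$ with $a\in\hat x$ are almost disjoint and almost contained in $L(x)$, which has size $(k+o(1))r$. This gives (ii). It also shows that the absolute values in row $x$ of $G-NN^T$ have sum $o(r)$, so the $T\times T$ block of this symmetric matrix has operator norm $o(r)$. Each of the $o(r)$ other rows has $O(r)$ nonzero entries, all bounded by $k$. Hence the remaining blocks have Frobenius norm $o(r)$, and (iv) follows.

It remains to show that $n'=n$. By (i),
\begin{equation}\label{gram}
N^TN=(r-r_2)I+r_2J+S,\qquad\text{with }\|S\|_\op=o(r).
\end{equation}
So $NN^T$ has $n'$ eigenvalues that are at least $(1-o(1))r$, and all its other eigenvalues are zero. By \eqref{g}, $G$ has $m_0+m_1=n$ eigenvalues that are at least $(1-o(1))r$, and all its other eigenvalues are $o(r)$. Now (iv) and Weyl's inequality give $n'=n$.
\end{proof}

\section{Proof of Theorem \ref{first}}\label{s3}
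Fix a good representation. By Theorem \ref{approx} (i), we have \eqref{gram} and
\begin{equation}\label{codeg}
|C_a\cap C_b|=o(r)\qquad(a\neq b).
\end{equation}
For $1\leq l\leq k$, let $N_l$ be the $(0,1)$-matrix whose $(x,Y)$-entry, for $|Y|=l$, is $1$ exactly when $Y\subseteq\hat x$. Thus $N_1=N$. Put
\begin{equation}\label{Delta}
\Delta=G-\sum_{l=1}^k(-1)^{l+1}N_lN_l^T .
\end{equation}
The $(x,y)$-entry of the sum is $1$ if $\hat x$ meets $\hat y$, and $0$ otherwise. So $\Delta$ has entries $\pm1$ on the wrong pairs and $0$ elsewhere, and $\|\Delta\|^2\leq\D$.

Let $U$ be an $n\times(n-1)$ matrix whose columns form an orthonormal basis of $\one^\perp$. Define
\[
r'=r-r_2=(1+o(1))r,\qquad F=NU/\sqrt{r'},\qquad Z=(G-g_1I)F.
\]
By \eqref{g}, every eigenvalue of $G$ other than $g_1$ is at distance at least $(1-o(1))r$ from $g_1$. Hence
\begin{equation}\label{gap}
P_1Z=0\qquad\text{and}\qquad\|(I-P_1)F\|\leq(1+o(1))\|Z\|/r,
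\end{equation}
and the inequality also holds for the operator norm.

\begin{lem}\label{frame}
The matrices $F^TF-I$, $(I-P_1)F$ and $P_1-FF^T$ have operator norm $o(1)$.
\end{lem}
\begin{proof}
For the first matrix this follows from \eqref{gram}. The same formula gives $NN^TF=r'F+NSU/\sqrt{r'}$. So $\|Z\|_\op=o(r)$ by Theorem \ref{approx} (iv), and \eqref{gap} deals with the second matrix. Consequently $P_1F$ has $n-1$ singular values $1+o(1)$. Its columns lie in the range of $P_1$, which has dimension $n-1$, and this deals with the third.
\end{proof}

\begin{lem}\label{expand}
Let $S'=U^TSU$. Then $\|S'\|^2=\delta_1+2\delta_2+o(\D)$ and $\|Z-\Delta F-FS'\|=o(\sqrt\D)$.
\end{lem}
\begin{proof}
Put $r_{k+1}=\delta_{k+1}=0$. Write $N_l^TN=W_l+S_l$, where $W_l$ has $(Y,a)$-entry $r_{|Y\cup\{a\}|}$. Then $S_1=S$ and $\|S_l\|^2=l\delta_l+(l+1)\delta_{l+1}$. Since $\one^TU=0$, we have
\[
N_lW_lU=(r_l-r_{l+1})\binom{k-1}{l-1}NU .
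\]
By inclusion--exclusion,
\[
\sum_{l=1}^k(-1)^{l+1}\binom{n-l-1}{k-l}\binom{k-1}{l-1}=\binom{n-k-1}{k-1}=g_1 .
\]
As $r_l-r_{l+1}=\binom{n-l-1}{k-l}$, it follows from \eqref{Delta} that
\[
Z=\Delta F+\sum_{l=1}^k(-1)^{l+1}N_lS_lU/\sqrt{r'} .
\]
The largest row sum of $N_lN_l^T$ is at most $\binom kl\max_{|Y|=l}d(Y)$. So $\|N\|_\op^2=O(r)$, and $\|N_l\|_\op^2=o(r)$ for $l\geq2$ by \eqref{codeg}. The terms with $l\geq2$ therefore have norm $o(\sqrt\D)$.

Finally, the $a$-th entry of $S\one$ is $k(|C_a|-r)$. Thus $\|(I-UU^T)S\|^2=k^2\delta_1/n=o(\D)$, and both assertions follow.
\end{proof}

Let $\Delta_x$ be row $x$ of $\Delta$, and put $\alpha_x=\sum_{a\in\hat x}|C_a\setminus L(x)|$. Note that $\sum_x\alpha_x=\alpha$.

\begin{lem}\label{vertex}
Every vertex $x$ satisfies $\|\Delta_xN\|^2/r\leq\alpha_x+o(r)$.
\end{lem}
\begin{proof}
Put $p_a=|L(x)\cap C_a|/r$ and $q_a=|C_a\cap\bigcup_{b\in\hat x}C_b|/r$, so that $\Delta_xN=r(p-q)$. Both $p$ and $q$ are nonnegative and have sum $O(1)$. Also $q_a=1+o(1)$ for $a\in\hat x$, and $q_a=o(1)$ otherwise. Hence
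\begin{equation}\label{pq}
\|p-q\|^2=\sum_{a\in\hat x}(1-p_a)^2+\sum_{b\notin\hat x}p_b^2+o(1).
\end{equation}
Let $s=\sum_{a\in\hat x}(1-p_a)=\alpha_x/r+o(1)$ and $p^*=\min_{a\in\hat x}p_a$.

Fix $\xi>0$. The indices with $p_b<\xi$ contribute $O(\xi)$ to the last sum in \eqref{pq}, and only $O(1/\xi)$ indices have $p_b\geq\xi$. By \eqref{codeg} and $|L(x)|=(k+o(1))r$, the numbers $p_b\geq\xi$ with $b\notin\hat x$ have sum at most $s+o(1)$. By Theorem \ref{approx} (iii), each of them is at most $p^*+o(1)$. As $\xi$ is arbitrary, the last sum in \eqref{pq} is at most $p^*s+o(1)$. Therefore
\[
\|p-q\|^2\leq\sum_{a\in\hat x}(1-p_a)(1-p_a+p^*)+o(1)\leq s+o(1).\qedhere
\]
\end{proof}

\begin{lem}\label{half}
We have $\|\Delta F\|^2\leq\alpha/2+o(\D)$ and $\|P_1\Delta F\|=o(\sqrt\D)$.
\end{lem}
\begin{proof}
Choose a positive $\varepsilon=o(1)$ such that $\varepsilon r$ bounds the terms $o(r)$ in Theorem \ref{approx} (ii) and in Lemma \ref{vertex}. Let $w_x$ be the number of nonzero entries of $\Delta_x$, and let $B=\{x\mid w_x>\sqrt\varepsilon\,r\}$. Then $|B|\leq\varepsilon r$ and $|B|\sqrt\varepsilon\,r\leq\D$, so
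\begin{equation}\label{B}
|B|^2\leq\varepsilon r|B|=o(\D).
\end{equation}
For $x\notin B$ we have $\|\Delta_xF\|^2\leq kw_x^2/r'=o(w_x)$. These rows therefore contribute $o(\D)$ to $\|\Delta F\|^2$. By Lemma \ref{vertex} and \eqref{B}, the rows in $B$ contribute at most $\sum_{x\in B}\alpha_x+o(\D)$. An edge with exactly one end in $B$ is counted once in this sum and twice in $\alpha$. So $2\sum_{x\in B}\alpha_x\leq\alpha+k|B|^2$, and the first assertion follows.

By Lemma \ref{frame}, the second assertion will follow from $\|F^T\Delta F\|=o(\sqrt\D)$. The rows of $\Delta F$ outside $B$ form a matrix of norm $o(\sqrt\D)$, and $\|F\|_\op=O(1)$. The rows of $\Delta F$ inside $B$ form a matrix of norm $O(\sqrt\D)$, and the corresponding rows of $F$ form a matrix of norm at most $\sqrt{k|B|/r'}=o(1)$. This gives the required bound.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{first}}]
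Since $P_1Z=0$, Lemmas \ref{expand} and \ref{half} give $\|P_1FS'\|=o(\sqrt\D)$. By Lemma \ref{frame}, this means that $\|S'\|=o(\sqrt\D)$. Hence $\delta_1+\delta_2=o(\D)$ and
\begin{equation}\label{Z}
\|Z\|^2\leq\alpha/2+o(\D).
\end{equation}
Now $FF^T=(NN^T-\frac{k^2}nJ)/r'$, the graph $\Gamma$ is $\theta_0$-regular, and $\theta_1=-k\theta_0/(n-k)$. It follows that $\tr F^T(A-\theta_1I)F=\alpha/r'$. On the other hand, $A-\theta_1I=J-(G-g_1I)$ and $\|F^T\one\|^2=\delta_1/r'$. Using \eqref{gap}, we get
\[
\alpha=\delta_1-r'\tr F^TZ\leq\delta_1+r'\|(I-P_1)F\|\,\|Z\|\leq\delta_1+(1+o(1))\|Z\|^2 .
\]
By \eqref{Z} the right-hand side is at most $\alpha/2+o(\D)$. Thus $\alpha=o(\D)$.
\end{proof}

For later use we record that \eqref{gap} and \eqref{Z} also give
\begin{equation}\label{leak1}
\|(I-P_1)F\|^2=O(\D/r^2).
\end{equation}

\section{Proof of Theorem \ref{higher}}\label{s4}
We shall pull back the eigenvectors of $K(n,k)$ to $\Gamma$, one eigenspace at a time. As $\alpha$ is small, their average Rayleigh quotient hardly changes, and this will control the numbers $\delta_j$.

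\subsection{The Johnson scheme}
In this subsection, matrices and vectors are indexed by the $k$-subsets of $[n]$, and $\circ$ denotes the entrywise product. Let $E_j$ be the projection onto the $\theta_j$-eigenspace of $K(n,k)$. Let $X_l$ be the matrix with $(Y,Y')$-entry $\binom{|Y\cap Y'|}{l}$. It is well known (see \cite[Chapter 6]{GM}) that
\begin{equation}\label{X}
X_l=\sum_{i=0}^l\binom{k-i}{l-i}\binom{n-l-i}{k-l}E_i\qquad(l=0,\ldots,k).
\end{equation}
Solving this triangular system gives
\begin{equation}\label{E}
r_jE_j=(1+O(n^{-1}))X_j+\sum_{l<j}O(n^{l-j})X_l .
\end{equation}
In particular, the entries of $E_j$ are $O(1/r_j)$ and depend only on $|Y\cap Y'|$. By taking traces, the diagonal entries equal $m_j/v$, and the entries at disjoint pairs equal $\theta_jm_j/(v\theta_0)$.

For a vector $z$, put $\delta_l(z)=z^TX_lz\geq0$. By \eqref{X},
\begin{equation}\label{down}
\delta_s(z)=O(n^{j-s}\delta_j(z))\qquad(s\leq j).
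\end{equation}
Counting pairs of subsets by their union shows that $X_l\circ X_{l'}$ is a combination of the $X_s$ with $s\geq\max(l,l')$. The coefficients are nonnegative and do not depend on $n$.

\begin{lem}\label{krein}
For $0\leq i\leq j\leq k$ and every vector $z$,
\[
r_ir_j\,z^T(E_i\circ E_j)z=z^T(X_i\circ X_j)z+O\Bigl(\delta_j(z)+\frac1n\sum_{s>j}\delta_s(z)\Bigr).
\]
\end{lem}
\begin{proof}
By \eqref{E}, the matrix $r_ir_jE_i\circ E_j-X_i\circ X_j$ is a combination of the $X_l\circ X_{l'}$ with $l\leq i$ and $l'\leq j$. Each coefficient is both $O(n^{-1})$ and $O(n^{l'-j})$. Expand $X_l\circ X_{l'}$ in the matrices $X_s$ with $s\geq l'$. A term with $s\geq j$ contributes $O(\delta_s(z)/n)$. A term with $s<j$ contributes $O(n^{s-j}\delta_s(z))$, which is $O(\delta_j(z))$ by \eqref{down}.
\end{proof}

\begin{lem}\label{sign}
For $j\geq1$, with $X_s=0$ for $s>k$,
\[
\sum_{i<j}(-1)^{i+j+1}X_i\circ X_j=\sum_{h=0}^{j-1}\binom{j-1}{h}\binom{j+h}{j}X_{j+h}.
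\]
\end{lem}
\begin{proof}
Consider an entry with $|Y\cap Y'|=t$. Both sides vanish if $t<j$. Otherwise the left-hand side is $\binom{t-1}{j-1}\binom tj$. Now use $\binom{t-1}{j-1}=\sum_h\binom{j-1}{h}\binom{t-j}{h}$ and $\binom tj\binom{t-j}h=\binom{j+h}j\binom t{j+h}$.
\end{proof}

\subsection{Good representations and the Johnson scheme}
Fix a good representation. Let $\Pi=N_k$, and let $\gamma=\Pi^T\one-\one$. Then $\gamma\perp\one$ and $\delta_l(\gamma)=\delta_l$ for $1\leq l\leq k$. Write $E_j=U_jU_j^T$, where $U_j$ has orthonormal columns, and put $F_j=\Pi U_j$. Thus $F_0F_0^T=P_0$. By \eqref{X} with $l=1$, we may choose $U_1$ so that $F_1$ is the matrix $F$ of Section \ref{s3}.

\begin{lem}\label{root}
Suppose that $\|(I-P_i)F_i\|^2=O(\D/r_i^2)$. Then every matrix $H$ with rows indexed by $V$ and with $\|H\|_\op=O(1)$ satisfies
\[
\|P_iH\|=\|F_i^TH\|+O(\sqrt\D/r_i).
\]
\end{lem}
\begin{proof}
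This is clear for $i=0$, so let $i\geq1$ and put $M=F_iF_i^T$. We have $\tr M=m_i$. Since $\one$ is an eigenvector of $E_i\circ E_i$, Lemma \ref{krein} gives
\[
\tr M^2=m_i+\gamma^T(E_i\circ E_i)\gamma=m_i+O(\D/r_i^2).
\]
For $s\geq0$ we have $2s-3s^2+s^4=s(s-1)^2(s+2)\geq0$. So $2M^{1/2}-3M+M^2$ is positive semidefinite, and hence
\begin{align*}
\|M^{1/2}-P_i\|^2&=2m_i-2\tr(M^{1/2}P_i)\leq2m_i-3\tr(MP_i)+\tr M^2\\
&=3\|(I-P_i)F_i\|^2+\tr M^2-m_i=O(\D/r_i^2).
\end{align*}
The lemma follows because $\|M^{1/2}H\|=\|F_i^TH\|$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{higher}}]
We prove by induction on $j=1,\ldots,k-1$ that
\begin{equation}\label{ind}
\delta_{j+1}=o(\D)\qquad\text{and}\qquad\|(I-P_j)F_j\|^2=O(\D/r_j^2).
\end{equation}
The case $j=1$, as well as $\delta_1=o(\D)$, is given by Theorem \ref{first} and \eqref{leak1}. Let $2\leq j\leq k-1$, and assume \eqref{ind} for all smaller indices. In particular, $\delta_j=o(\D)$.

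We first discard some vertices, in order to get a matrix of bounded operator norm. Call a $j$-set $Y$ \emph{overloaded} if $d(Y)>2r_j$; then $r_j<d(Y)-r_j$ and $d(Y)<2(d(Y)-r_j)$. Let $u$ be the number of vertices $x$ for which $\hat x$ contains an overloaded set. Then
\begin{equation}\label{u}
u\leq2\delta_j/r_j=o(\D/r_j).
\end{equation}
Let $\Pi'$ be obtained from $\Pi$ by replacing the rows of these vertices by zero, and put $H=\Pi'U_j$. By \eqref{X}, we have $\|H\|_\op^2=O(\|\Pi'X_j\Pi'^T\|_\op/r_j)$. The row sums of $\Pi'X_j\Pi'^T$ are at most $2\binom kjr_j$, so $\|H\|_\op=O(1)$.

Put $\gamma'=\Pi'^T\one-\one$ and $\nu=\gamma-\gamma'$. The vector $\nu$ is nonnegative, and $\delta_j(\nu)$ is the sum, over all $j$-sets $Y$, of the square of the number of discarded vertices $x$ with $Y\subseteq\hat x$. Treating the overloaded sets and the other sets separately, we get
\[
\delta_j(\nu)\leq4\delta_j+2r_j\binom kju=o(\D).
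\]
For $s\geq j$, the matrix $X_s$ is entrywise at most a constant multiple of $X_j$, so $\delta_s(\nu)=o(\D)$ as well. Consequently,
\begin{equation}\label{same}
\delta_s(\gamma')=\delta_s+o(\D)\qquad(s\geq j).
\end{equation}

Let $i<j$. Since $U_i^TU_j=0$, we have $F_i^TH=U_i^T\operatorname{diag}(\gamma')U_j$, and thus $\|F_i^TH\|^2=\gamma'^T(E_i\circ E_j)\gamma'$. We combine Lemma \ref{root}, Lemma \ref{krein} and \eqref{same}. As $r_j=o(r_i)$, the result is
\begin{equation}\label{overlap}
r_ir_j\|P_iH\|^2=\gamma^T(X_i\circ X_j)\gamma+o(\D)=O(\D).
\end{equation}

Next we compute $\tr H^T(A-\theta_jI)H$ in two ways. The trace of $H^TAH$ is the sum of $E_j(\hat x,\hat y)$ over the ordered edges $(x,y)$ with neither end discarded. Of the $v\theta_0$ ordered edges of $\Gamma$, at most $2u\theta_0$ have a discarded end, and at most $\alpha$ have $\hat x\cap\hat y\neq\emptyset$. Since $\theta_jm_j/v=O(1)$, it follows that
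\[
\tr H^TAH=\theta_jm_j+O(u+\alpha/r_j),\qquad\theta_j\tr H^TH=\theta_jm_j+O(u).
\]
By \eqref{u} and Theorem \ref{first}, the difference is $o(\D/r_j)$. The same difference equals $\sum_i(\theta_i-\theta_j)\|P_iH\|^2$, where
\[
\theta_i-\theta_j=\begin{cases}(-1)^i(1+o(1))r_i&\text{if }i<j,\\(-1)^{j+1}(1+o(1))r_j&\text{if }i>j.\end{cases}
\]
Multiply by $(-1)^{j+1}r_j$, and use \eqref{overlap} and Lemma \ref{sign}. We arrive at
\[
\sum_{h=0}^{j-1}\binom{j-1}h\binom{j+h}j\delta_{j+h}+(1+o(1))r_j^2\sum_{i>j}\|P_iH\|^2=o(\D),
\]
where $\delta_s=0$ for $s>k$. All terms on the left are nonnegative, and the term with $h=1$ occurs because $j\geq2$. Hence $\delta_{j+1}=o(\D)$.

The last display and \eqref{overlap} also show that $\|(I-P_j)H\|^2=O(\D/r_j^2)$. Since $\|F_j-H\|^2=um_j/v=o(\D/r_j^2)$, the second half of \eqref{ind} follows. This completes the induction.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{main}}]
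Suppose that, for infinitely many $n$, some graph $\Gamma$ is cospectral with $K(n,k)$ but not isomorphic to it. By Theorem \ref{approx}, these graphs have good representations, and $\D>0$ for each of them.

We add up the entries in \eqref{Delta}. The entries of $G$ have sum $vg_0$. The entries of $N_lN_l^T$ have sum $\sum_{|Y|=l}d(Y)^2=\binom nlr_l^2+\delta_l$. Counting the intersecting pairs of $k$-sets by inclusion--exclusion gives $\sum_{l=1}^k(-1)^{l+1}\binom nlr_l^2=vg_0$. So the entries of $\Delta$ have sum $\sum_{l=1}^k(-1)^l\delta_l$. Exactly $\beta$ of them are $1$, and at most $\alpha$ of them are $-1$. Therefore
\[
\beta\leq\alpha+\delta_1+\cdots+\delta_k .
\]
By Theorems \ref{first} and \ref{higher}, the right-hand side is $o(\D)$. Hence $\D=o(\D)$, which contradicts $\D>0$ when $n$ is large.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADHS} A. Abiad, J. D'haeseleer, W.H. Haemers and R. Simoens, Cospectral mates for generalized Johnson and Grassmann graphs, \emph{Linear Algebra Appl.} 678 (2023), 1--15.
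\bibitem{BDK} S. Bang, E.R. van Dam and J.H. Koolen, Spectral characterization of the Hamming graphs, \emph{Linear Algebra Appl.} 429 (2008), 2678--2686.
\bibitem{CHJM} S.M. Cioab\u{a}, W.H. Haemers, T. Johnston and M. McGinnis, Cospectral mates for the union of some classes in the Johnson association scheme, \emph{Linear Algebra Appl.} 539 (2018), 219--228.
\bibitem{DH} E.R. van Dam and W.H. Haemers, Which graphs are determined by their spectrum?, \emph{Linear Algebra Appl.} 373 (2003), 241--272.
\bibitem{DHKS} E.R. van Dam, W.H. Haemers, J.H. Koolen and E. Spence, Characterizing distance-regularity of graphs by the spectrum, \emph{J. Combin. Theory Ser. A} 113 (2006), 1805--1820.
\bibitem{GM} C. Godsil and K. Meagher, \emph{Erd\H{o}s--Ko--Rado Theorems: Algebraic Approaches}, Cambridge University Press, 2016.
\bibitem{HR} W.H. Haemers and F. Ramezani, Graphs cospectral with Kneser graphs, in: \emph{Combinatorics and Graphs}, Contemp. Math. 531, Amer. Math. Soc., 2010, 159--164.
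\bibitem{HL} T. Huang and C.-R. Liu, Spectral characterization of some generalized odd graphs, \emph{Graphs Combin.} 15 (1999), 195--209.
\bibitem{KYY} J.H. Koolen, Q. Yang and J.Y. Yang, A generalization of a theorem of Hoffman, arXiv:1612.07085.
\bibitem{Sim} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in: \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 279--319.
\bibitem{YAK} Q. Yang, A. Abiad and J.H. Koolen, An application of Hoffman graphs for spectral characterizations of graphs, \emph{Electron. J. Combin.} 24 (2017), \#P1.12.
\bibitem{YGRYK} Q. Yang, B. Gebremichel, M.U. Rehman, J.Y. Yang and J.H. Koolen, Sesqui-regular graphs with smallest eigenvalue at least $-3$, arXiv preprint, September 2021.
\end{thebibliography}
\end{document}
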